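\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oL}{\overline{L}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\ox}{\overline{x}}
\newcommand{\ot}{\overline{\tau}}
\newcommand{\he}{\widehat{\eta}}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for heat equation along ancient super Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Liouville theorem of Kunikawa and Sakurai for the heat equation along ancient super Ricci flow.
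The norm of the gradient of a solution is a subsolution of the same linear equation, and we compare it with one explicit function.
The two estimates for the reduced distance that this requires come from a single family of curves.
\end{abstract}

\maketitle

\section{Background}

This note reproves the main theorem of Kunikawa-Sakurai \cite{KS}, together with the gradient estimate behind it (Theorems \ref{thm:main} and \ref{thm:gradient} below).
We start with the setting and the earlier results.

\subsection{Ancient super Ricci flow}
Following McCann-Topping \cite{MT}, a family of metrics $g(t)$ with $\partial_t g\geq -2\ric$ is called a \textit{super Ricci flow}.
Ricci flows and fixed metrics with $\ric\geq 0$ are examples.
The flow is \textit{ancient} if it exists for all $t\leq 0$.
We use the variable $\tau:=-t\in[0,\infty)$, and write
\[
h:=\frac12\partial_\tau g,\qquad H:=\tr h,\qquad \Box:=\Delta+\partial_\tau .
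\]
The flow inequality then reads $\ric\geq h$, and one speaks of a \textit{backward super Ricci flow}.
The heat equation becomes the \textit{backward heat equation} $\Box u=0$.
Throughout, $M$ is a connected $n$-dimensional manifold without boundary, and metrics and solutions are smooth on $M\times[0,\infty)$.

\subsection{Liouville theorems for ancient solutions}
Yau \cite{Y} showed that a complete manifold with $\ric\geq0$ carries no non-constant positive harmonic function.
On such a manifold, Souplet-Zhang \cite{SZ} proved that an ancient solution of the heat equation is constant if it is $o(d+\sqrt{|t|})$, or if it is positive and of the form $\exp[o(d+\sqrt{|t|})]$.
Here $d$ is the distance from a point.
Dung-Dung \cite{DD} later replaced $\sqrt{|t|}$ by $|t|$ in the case of positive solutions.

Along super Ricci flow, Guo-Philipowski-Thalmaier \cite{GPT} obtained a Liouville theorem from sublinear growth of an entropy.
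Kunikawa-Sakurai \cite{KS} extended the theorem of Souplet-Zhang by measuring growth with Perelman's reduced distance \cite{P}.
Their approach has been carried over to harmonic map heat flow \cite{KS2} and to nonlinear heat equations \cite{DMT}.
For closed manifolds, Goffi-Pediconi \cite{GP} have recently treated bounded solutions by an integral method.

\section{Main results}

We state the two theorems, and describe the idea of the proof.

\subsection{Liouville theorem via reduced geometry}
Fix $x_0\in M$.
The \textit{reduced distance} at $(x,\tau)\in M\times(0,\infty)$ is
\[
\ell(x,\tau):=\frac{1}{2\sqrt{\tau}}\inf_\gamma\mathcal{L}(\gamma),\qquad
\mathcal{L}(\gamma):=\int_0^\tau\sqrt{\sigma}\left(H+\Vert\gamma'\Vert^2\right)d\sigma,
\]
where $\gamma:[0,\tau]\to M$ joins $x_0$ to $x$, and the integrand is computed with $g(\sigma)$.
We use absolutely continuous curves; piecewise smooth ones give the same infimum.
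When $H\geq0$ we set
\[
\oL:=4\tau\ell,\qquad \mathfrak{d}:=\sqrt{\oL}.
\]
The hypotheses involve the quantities of M\"uller \cite{M} and Hamilton \cite{H},
\begin{align*}
\mathcal{D}(V)&:=-\partial_\tau H-\Delta H-2\Vert h\Vert^2+4\Div h(V)-2g(\nabla H,V)\\
&\qquad+2\ric(V,V)-2h(V,V),\\
\mathcal{H}(V)&:=-\partial_\tau H-\frac{H}{\tau}-2g(\nabla H,V)+2h(V,V).
\end{align*}
The flow is \textit{admissible} if on each bounded time interval $h$ is bounded below by a constant multiple of $g$.

\begin{thm}[{\cite[Theorem 2.2]{KS}}]\label{thm:main}
Suppose that a complete, admissible backward super Ricci flow $(M,g(\tau))_{\tau\in[0,\infty)}$ satisfies
\[
\mathcal{D}(V)\geq0,\qquad \mathcal{H}(V)\geq-\frac{H}{\tau},\qquad H\geq0
\]
for every $V$.
A solution of $\Box u=0$ on $M\times[0,\infty)$ is constant in each of the following cases:
\begin{enumerate}
\item $u>0$, and $u=\exp\left[o\left(\mathfrak{d}+\sqrt{\tau}\right)\right]$ near infinity;
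\item $u=o\left(\mathfrak{d}+\sqrt{\tau}\right)$ near infinity.
\end{enumerate}
\end{thm}

As usual, ``near infinity'' means as $\mathfrak{d}+\sqrt{\tau}\to\infty$.

\begin{rem}\label{rem:h}
The second hypothesis says that
\begin{equation}\label{eq:harnack}
\mathcal{H}_0(V):=-\partial_\tau H-2g(\nabla H,V)+2h(V,V)\geq0\quad\text{for every }V.
\end{equation}
Replacing $V$ by $\lambda V$ and letting $\lambda\to\infty$, we get $h\geq0$.
So admissibility and $H\geq0$ follow from \eqref{eq:harnack}, and moreover $g(\tau)\geq g(0)$.
\end{rem}

\subsection{Gradient estimate}
For $R,T>0$, let $Q_{R,T}$ be the set of $(x,\tau)\in M\times(0,T]$ with $\mathfrak{d}(x,\tau)\leq R$.
The next statement is \cite[Theorem 2.8]{KS} with an explicit constant.
Theorem \ref{thm:main} needs only $K=0$, but the general case takes no extra work.

\begin{thm}\label{thm:gradient}
Let $K\geq0$.
Suppose that $(M,g(\tau))_{\tau\in[0,\infty)}$ is complete, and that
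\[
\ric\geq h-Kg,\qquad \mathcal{D}(V)\geq-2K\left(H+\Vert V\Vert^2\right),\qquad \mathcal{H}(V)\geq-\frac{H}{\tau}
\]
for every $V$.
If $\Box u=0$ on $M\times[0,\infty)$, and $0<u\leq A$ on $Q_{R,T}$, then on $Q_{R/2,T/4}$,
\[
\frac{\Vert\nabla u\Vert}{u}\leq 2\left(\frac{2n+48}{R^2}+\frac1T+3K\right)^{1/2}\left(1+\log\frac{A}{u}\right).
\]
\end{thm}

The idea, for $K=0$, is that $\Vert\nabla u\Vert$ is a subsolution of $\Box$.
It therefore cannot be touched from above by
\[
\kappa\,\frac{u\left(1+\log(A/u)\right)}{1-\oL/R^2-\tau/T}
\]
when $\kappa$ is large, because this function would be a strict supersolution at the point of contact.
We use no result on reduced geometry.
The facts taken for granted are the Bochner formula, the Kato inequality, the variation formula for the Levi-Civita connection, and the direct method for one-dimensional variational problems.

\section{Reduced geometry}\label{sec:reduced}

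Here we prove what we need about $\oL$.
In this section $(M,g(\tau))_{\tau\in[0,\infty)}$ is complete and satisfies \eqref{eq:harnack}.

\subsection{Curves on a fixed interval}
The substitution $c(r):=\gamma(\tau r^2)$ turns $2\sqrt{\tau}\,\mathcal{L}(\gamma)$ into
\begin{equation}\label{eq:energy}
E(c,\tau):=\int_0^1\Lambda\,dr,\qquad \Lambda:=\Vert c'\Vert^2+4\tau^2r^2H,
\end{equation}
where the norm and $H$ are evaluated at $(c(r),\tau r^2)$.
Thus $\oL(x,\tau)$ is the infimum of $E(c,\tau)$ over curves $c:[0,1]\to M$ from $x_0$ to $x$.
This description also defines $\oL$ at $\tau=0$.
Its advantage is that the class of curves does not depend on $\tau$.

\begin{lem}\label{lem:compact}
The infimum is attained by a smooth curve.
For all $b,T>0$, the set $\{(x,\tau)\in M\times[0,T]\mid\oL(x,\tau)\leq b\}$ is compact.
In particular, $\oL$ is lower semicontinuous.
\end{lem}

\begin{proof}
By Remark \ref{rem:h}, $E(c,\tau)\geq\int_0^1\Vert c'\Vert_{g(0)}^2\,dr$.
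Consider curves $c_j$ starting at $x_0$ and times $\tau_j\leq T$ with $E(c_j,\tau_j)$ bounded.
The curves stay in a compact $g(0)$-ball and are bounded in $W^{1,2}$.
Along a subsequence, $\tau_j\to\tau$, and $c_j\to c$ uniformly and weakly in $W^{1,2}$.
The coefficients of $\Lambda$ converge uniformly and $\Lambda$ is convex in $c'$, so $E(c,\tau)\leq\liminf E(c_j,\tau_j)$.
Applied to a minimizing sequence, this gives a minimizer.
Applied to the minimizers for a sequence of points, it gives the compactness.
Finally, the Lagrangian is smooth up to $r=0$ and its part quadratic in $c'$ is positive definite.
Hence minimizers solve the Euler-Lagrange equation and are smooth on $[0,1]$.
\end{proof}

\subsection{Key estimates}
Fix $(\ox,\ot)\in M\times(0,\infty)$ and a smooth curve $c:[0,1]\to M$ from $x_0$ to $\ox$.
At the parameter $r$, all tensors, covariant derivatives and exponential maps are those of $g(\ot r^2)$.
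Put
\[
a:=\frac{d}{dr}(\ot r^2)=2\ot r,\qquad X:=\frac{c'}{a}\quad(r>0),
\]
so that $\Lambda=\Vert c'\Vert^2+a^2H=a^2(\Vert X\Vert^2+H)$.
The covariant derivative $D_r$ along $c$ satisfies
\begin{equation}\label{eq:product}
\frac{d}{dr}g(V,W)=g(D_rV,W)+g(V,D_rW)+2a\,h(V,W).
\end{equation}
View $h$ as an endomorphism, and solve $D_re_i=-a\,h(e_i)$ with $e_1(1),\dots,e_n(1)$ orthonormal.
By \eqref{eq:product}, the $e_i(r)$ are orthonormal for all $r$.
For small $y\in\mathbb{R}^n$ and $\tau$ near $\ot$, define
\begin{equation}\label{eq:barrier}
c_y(r):=\exp_{c(r)}\Big(r\sum_{i=1}^n y^ie_i(r)\Big),\qquad \hL(c_y(1),\tau):=E(c_y,\tau).
\end{equation}
The map $y\mapsto c_y(1)$ is a normal coordinate system for $g(\ot)$ at $\ox$.
So $\hL$ is a smooth function near $(\ox,\ot)$.
Since $c_y(0)=x_0$, we have $\hL\geq\oL$.

Our first estimate holds for an arbitrary curve $c$.

\begin{lem}\label{lem:heat}
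At $(\ox,\ot)$,
\[
\Box\hL=2n-\int_0^1r^2a^2\,\mathcal{D}(X)\,dr.
\]
In particular, if $K\geq0$ and $\mathcal{D}(V)\geq-2K(H+\Vert V\Vert^2)$ for every $V$, then $\Box\hL\leq2n+2K\hL$ there.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:energy} in $\tau$, with the curve fixed, gives
\begin{equation}\label{eq:time}
\partial_\tau\hL=\int_0^1\Big[4raH+r^2a^2\big(2h(X,X)+\partial_\tau H\big)\Big]dr.
\end{equation}

Next let $Y$ be a vector field along $c$, and put $\alpha(r,s):=\exp_{c(r)}(sY(r))$ and $S:=\partial_s\alpha$.
Then $D_sS=0$ and $D_s\partial_r\alpha=D_rS$.
The connection depends on $r$, so commuting the derivatives in $D_rD_sS=0$ yields
\[
D_sD_rS=-\Rm(\partial_r\alpha,S)S-a\,\dot\Gamma(S,S).
\]
Here $\dot\Gamma$ is the $\tau$-derivative of the Levi-Civita connection, for which
\[
g(\dot\Gamma(V,V),W)=2(\nabla_Vh)(V,W)-(\nabla_Wh)(V,V).
\]
Hence at $s=0$ the integrand $\Lambda$ of the curve $\alpha(\cdot,s)$ satisfies
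\[
\partial_s^2\Lambda=2\Vert D_rY\Vert^2-2g(\Rm(c',Y)Y,c')-2a\,g(\dot\Gamma(Y,Y),c')+a^2\nabla^2H(Y,Y).
\]
Take $Y=re_i$, for which $D_rY=e_i-ra\,h(e_i)$.
We have
\begin{align*}
\sum_i\Vert e_i-ra\,h(e_i)\Vert^2&=n-2raH+r^2a^2\Vert h\Vert^2,\\
\sum_i g(\dot\Gamma(e_i,e_i),X)&=2\Div h(X)-g(\nabla H,X).
\end{align*}
Since $y$ is a normal coordinate system, summing over $i$ and integrating gives
\begin{align*}
\Delta\hL=\int_0^1\Big[2n-4raH+r^2a^2\big(&2\Vert h\Vert^2-2\ric(X,X)-4\Div h(X)\\
&+2g(\nabla H,X)+\Delta H\big)\Big]dr.
\end{align*}
Adding \eqref{eq:time} proves the identity.
The inequality follows from $-r^2a^2\mathcal{D}(X)\leq2Kr^2\Lambda\leq2K\Lambda$.
\end{proof}

The second estimate uses minimality.

\begin{lem}\label{lem:gradient}
If $c$ minimizes $E(\cdot,\ot)$, then $\hL=\oL$ and $\Vert\nabla\hL\Vert^2\leq12\oL$ at $(\ox,\ot)$.
\end{lem}

\begin{proof}
The equality is clear.
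By \eqref{eq:product}, the first variation of $E(\cdot,\ot)$ along a field $Y$ with $Y(0)=0$ is
\[
2g(c'(1),Y(1))-\int_0^1g\big(2D_rc'+4a\,h(c')-a^2\nabla H,\,Y\big)\,dr.
\]
Minimality gives $2D_rc'=a^2\nabla H-4a\,h(c')$, and then $\nabla\hL=2c'(1)$.
From this equation and \eqref{eq:harnack}, for $r>0$,
\begin{align*}
\frac{d\Lambda}{dr}&=2g(D_rc',c')+2a\,h(c',c')+\frac{2a^2}{r}H+a^2\big(g(\nabla H,c')+a\,\partial_\tau H\big)\\
&=\frac{2a^2}{r}H-a^3\mathcal{H}_0(X)\leq\frac{2\Lambda}{r}.
\end{align*}
Thus $\Lambda/r^2$ is non-increasing, and $\Lambda(r)\geq r^2\Lambda(1)$.
Integrating, and using $H\geq0$, we obtain $3\oL\geq\Lambda(1)\geq\Vert c'(1)\Vert^2=\Vert\nabla\hL\Vert^2/4$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

We carry out the comparison described after Theorem \ref{thm:gradient}, and then let $R\to\infty$.

\subsection{Backward heat equation}
The only fact needed about solutions is the following standard one.

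\begin{lem}\label{lem:sub}
If $\ric\geq h-Kg$ and $\Box u=0$, then $\Box\Vert\nabla u\Vert\geq-K\Vert\nabla u\Vert$ wherever $\nabla u\neq0$.
\end{lem}

\begin{proof}
Put $q:=\Vert\nabla u\Vert$.
We have $\partial_\tau q^2=-2h(\nabla u,\nabla u)-2g(\nabla\Delta u,\nabla u)$.
With the Bochner formula this gives
\[
q\,\Box q+\Vert\nabla q\Vert^2=\tfrac12\Box q^2=\Vert\nabla^2u\Vert^2+(\ric-h)(\nabla u,\nabla u).
\]
The Kato inequality $\Vert\nabla q\Vert\leq\Vert\nabla^2u\Vert$ finishes the proof.
\end{proof}

\subsection{Comparison argument}
For $z>0$ put $F(z):=z\left(1+\log(A/z)\right)$.
On $(0,A]$ we have
\begin{equation}\label{eq:F}
0<F\leq A,\qquad F'\geq0,\qquad FF''=-(1+F').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Fix $(x_1,\tau_1)\in Q_{R/2,T/4}$, and set
\[
\eta:=1-\frac{\oL}{R^2}-\frac{\tau}{T},\qquad \Omega:=\{\eta\geq0,\ \tau\geq\tau_1\}\subset Q_{R,T}.
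\]
By Lemma \ref{lem:compact}, $\Omega$ is compact and $\eta$ is upper semicontinuous.
So $\eta\Vert\nabla u\Vert/F(u)$ attains its maximum $\kappa$ over $\Omega$ at some point $(\ox,\ot)$.
Since $\eta(x_1,\tau_1)\geq1/2$, it suffices to prove
\begin{equation}\label{eq:goal}
\kappa^2\leq\frac{2n+48}{R^2}+\frac1T+3K.
\end{equation}

We may assume $\kappa>0$, so that $\eta>0$ and $\nabla u\neq0$ at $(\ox,\ot)$.
Construct $\hL$ by \eqref{eq:barrier} from a minimizing curve, and put $\he:=1-\hL/R^2-\tau/T$.
Then $\he\leq\eta$, with equality at $(\ox,\ot)$.
At that point $\oL\leq R^2$ and $0<\he\leq1$, and Lemmas \ref{lem:heat} and \ref{lem:gradient} give
\begin{equation}\label{eq:eta}
-\Box\he\leq\frac{2n}{R^2}+2K+\frac1T,\qquad \Vert\nabla\he\Vert^2\leq\frac{12}{R^2}.
\end{equation}

Consider the function $B:=\kappa F(u)/\he$, which is smooth near $(\ox,\ot)$.
Nearby points with $\tau\geq\ot$ have $\eta\geq\he>0$, and so lie in $\Omega$.
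Hence $B\geq\Vert\nabla u\Vert$ at these points, with equality at $(\ox,\ot)$.
Both $\Delta$ and $\partial_\tau$ of $B-\Vert\nabla u\Vert$ are therefore non-negative at $(\ox,\ot)$, and Lemma \ref{lem:sub} gives $\Box B\geq-KB$ there.
On the other hand, $\Box F(u)=F''\Vert\nabla u\Vert^2$.
Using $\he\Vert\nabla u\Vert=\kappa F$ and \eqref{eq:F}, we find at $(\ox,\ot)$
\begin{align*}
-K\leq\frac{\he^2}{B}\Box B
&=\frac{F''}{F}\he^2\Vert\nabla u\Vert^2-\frac{2F'}{F}\he\,g(\nabla u,\nabla\he)+2\Vert\nabla\he\Vert^2-\he\,\Box\he\\
&\leq-\kappa^2-F'\kappa\left(\kappa-2\Vert\nabla\he\Vert\right)+2\Vert\nabla\he\Vert^2-\he\,\Box\he.
\end{align*}
If $\kappa\geq2\Vert\nabla\he\Vert$, we drop the term containing $F'$, and \eqref{eq:eta} yields $\kappa^2\leq(2n+24)/R^2+1/T+3K$.
Otherwise $\kappa^2\leq48/R^2$ by \eqref{eq:eta}.
In either case \eqref{eq:goal} holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
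Put $A_R:=1+\sup_{Q_{R,R^2}}|u|$.
By Lemma \ref{lem:compact}, $u$ is bounded on every set where $\mathfrak{d}+\sqrt{\tau}$ is bounded.
So $A_R$ is finite, and as $R\to\infty$ we have $\log A_R=o(R)$ in case (1) and $A_R=o(R)$ in case (2).

Fix $(x,\tau)$ with $\tau>0$.
It lies in $Q_{R/2,R^2/4}$ for all large $R$.
We use Theorem \ref{thm:gradient} with $K=0$ and $T=R^2$, and write $C:=2\sqrt{2n+49}$.
In case (1), taking $A=A_R$ gives
\[
\frac{\Vert\nabla u\Vert}{u}(x,\tau)\leq\frac{C}{R}\big(1+\log A_R-\log u(x,\tau)\big)\longrightarrow0.
\]
In case (2), the solution $u+A_R$ takes values in $[1,2A_R]$ on $Q_{R,R^2}$.
Taking $A=2A_R$, and recalling that $F\leq A$, we get
\[
\Vert\nabla u\Vert(x,\tau)\leq\frac{2CA_R}{R}\longrightarrow0.
\]
Thus $\nabla u=0$ for $\tau>0$, and then $\partial_\tau u=-\Delta u=0$.
By continuity, $u$ is constant on $M\times[0,\infty)$. \qed

\section{Comparisons with earlier proofs}

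We close by recording what has been borrowed and what has been removed.

\subsection{The gradient estimate}
The quotient $\Vert\nabla u\Vert/F(u)$ is due to Souplet-Zhang \cite{SZ}: for $A=1$ its square is their function $w=\Vert\nabla\log u\Vert^2/(1-\log u)^2$.
Localizing with a weight of the type $R^2-d^2$ goes back to Cheng-Yau \cite{CY}, and a space-time weight like our $\eta$ is used by Ecker-Huisken \cite{EH} for mean curvature flow.
Replacing a distance function by a smooth upper barrier is Calabi's device \cite{C}.

The proof in \cite{KS} follows \cite{SZ}.
It derives a nonlinear differential inequality for $w$ \cite[Lemmas 4.1 and 4.2]{KS}.
It then multiplies $w$ by a cut-off function of Li-Yau type \cite{LY} with three prescribed derivative bounds, and absorbs four error terms by repeated use of Young's inequality \cite[Lemma 4.3 and Proposition 4.4]{KS}.
The proofs in \cite{DD} and \cite{KS2} have the same structure.
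None of these steps occurs in Section \ref{sec:proof}.
We never differentiate the quotient, so the linear inequality of Lemma \ref{lem:sub} suffices.
The weight is affine in $\oL$ and $\tau$, and the identity $FF''=-(1+F')$ lets the cross term be discarded by its sign.

\subsection{The estimates for reduced distance}
The inequalities of Lemmas \ref{lem:heat} and \ref{lem:gradient} are known for $\oL$.
For Ricci flow they are due to Perelman \cite[Section 7]{P}, and the fields $re_i$ are his test fields.
Reduced geometry for general flows was developed by M\"uller \cite{M} and Yokota \cite{Yo}, and the inequalities in the present form are \cite[Lemmas 3.5 and 3.6]{KS}.
Using $\sqrt{\tau}$ as a parameter is also standard.

In \cite{KS} these inequalities rest on three quoted formulas for $\partial_\tau\ell$, $\Vert\nabla\ell\Vert^2$ and $\Delta\ell$ at smooth points, on the regularity theory of Ye \cite{Ye}, and on M\"uller's barrier at the remaining points \cite[Subsection 3.1]{KS}.
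The formulas for $\partial_\tau\ell$ and $\Delta\ell$ both contain an integral of $\mathcal{H}$, which cancels in their sum.
In Section \ref{sec:reduced} the curve is held fixed on $[0,1]$ while $\tau$ varies, and this integral never appears.
Lemma \ref{lem:heat} is the integral of a pointwise identity, with no geodesic equation and no integration by parts.
The one function $\hL$ serves at every point, so the differentiability of $\ell$ and its cut locus play no role.

\end{document}
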